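\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tl}{\widetilde{\lambda}}

\begin{document}

\title{Degeneracy slopes, boundary slopes and ideal triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ichihara showed that the degeneracy slope of a very full essential lamination and the boundary slope of an essential surface $F$ are at distance at most $-2\chi(F)/|\partial F|$.
We give a short proof by packing ideal triangles into $F$.
The intersection of the surface with the lamination never has to be simplified.
The argument has two by-products:
(i) the bound can be divided by the multiplicity of the degeneracy locus;
(ii) it extends to singular surfaces.
\end{abstract}

\maketitle

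\section{Introduction}

We begin by fixing terms.
A \emph{slope} on a torus is an isotopy class of unoriented essential simple closed curves.
The \emph{distance} $\Delta(\gamma,\gamma')$ is the least number of points in which curves of slopes $\gamma$ and $\gamma'$ can meet.

Consider a compact connected surface $F$ with non-empty boundary, orientable or not, properly embedded in a $3$-manifold $M$.
It is \emph{essential} if it is incompressible, $\partial$-incompressible and not $\partial$-parallel.
The first two conditions refer to embedded disks; we do not assume $\pi_1$-injectivity, which is a stronger requirement for one-sided surfaces.
When $\partial M$ is a torus, the slope of the curves $\partial F$ is the \emph{boundary slope} of $F$.
We write $\chi(F)$ for the Euler characteristic, $|\partial F|$ for the number of boundary curves, and $g(F)$ for the genus of an orientable $F$.

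A \emph{lamination} $\lambda$ is a closed subset of the interior of $M$ that is foliated by surfaces.
Attaching its boundary leaves to a component of $M-\lambda$ gives a \emph{closed complementary region}.
Following Gabai and Oertel \cite{GO}, $\lambda$ is \emph{essential} if no leaf is a sphere or bounds a solid torus, and the closed complementary regions are irreducible, with incompressible and end-incompressible boundary.
Suppose that $\partial M$ is a torus, and that an annulus in a closed complementary region joins a leaf to a curve of slope $\delta$ on $\partial M$.
Then $\delta$ is a \emph{degeneracy slope} of $\lambda$.
Its \emph{multiplicity} is the largest number $n\ge1$ of disjoint non-parallel annuli of this kind, and $n$ and $\delta$ together form the \emph{degeneracy locus}.

Several bounds relate the two kinds of slopes.
For a knot in $S^3$, Gabai \cite[Theorem 8.8]{Gabai} bounded the degeneracy locus by $4g-2$, where $g$ is the genus of the knot.
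Ichihara and Ozawa \cite{IO} obtained the bound $-2\chi(F)/|\partial F|$ on the distance when the lamination is a closed essential surface in a knot exterior.
For punctured tori in hyperbolic manifolds, the bound $2$ is implicit in Wu's proof of \cite[Theorem 2.5]{Wu}.

Ichihara \cite[Theorem 1]{Ichihara} then treated all essential surfaces, for very full laminations.
Our aim is a simpler proof of his theorem, which is the following statement without the factor $n$.

\begin{Theorem}\label{Thm1}
Suppose that $M$ is a compact, orientable, irreducible $3$-manifold bounded by an incompressible torus, and that $\lambda\subset M$ is a very full essential lamination with degeneracy slope $\delta$ of multiplicity $n$.
Then every essential surface $F\subset M$ with boundary slope $\beta$ satisfies
\[
n\,\Delta(\beta,\delta)\le \frac{-2\chi(F)}{|\partial F|}.
\]
For orientable $F$ of positive genus, this gives $n\,\Delta(\beta,\delta)\le 4g(F)-2$.
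\end{Theorem}

An essential lamination is \emph{very full} if each closed complementary region fibers over $S^1$, the fiber being an ideal polygon with two or more vertices, or a one-holed ideal polygon with one or more vertices.
By work of Gabai and Mosher, every hyperbolic knot exterior contains such a lamination; see \cite[Theorem 6.47]{Calegari}.

Positive genus is used tacitly in \cite{Ichihara}, and the last assertion is false without it.
For example, let $\Sigma$ be a one-holed torus, and let $\mu\subset\Sigma$ be a geodesic lamination whose complement is a one-holed ideal bigon.
Then $\mu\times S^1$ is very full in $\Sigma\times S^1$, and this manifold contains essential annuli, for which $4g-2<0$.
In the same example, the surface $\Sigma\times\{\mathrm{pt}\}$ attains equality in both bounds.

The proof in \cite{Ichihara}, which is the only earlier one we know, starts from a branched surface carrying $\lambda$.
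It alternates boundary compressions with Wu's theorem \cite[Theorem 2.2]{Wu} that splitting and isotopy turn the intersection with $F$ into an essential train track.
After a further minimization it counts cusps.

We need none of this normalization.
We take $n$ half-open annuli that run from $\partial M$ out along the cusps of the adjacent complementary region.
They meet $F$ in $N=n\,\Delta(\beta,\delta)\,|\partial F|$ rays issuing from $\partial F$, and the rays determine $N$ disjoint ideal triangles in a hyperbolic structure on $F$.
Comparing areas gives $N\pi\le-2\pi\chi(F)$, which is the theorem.

Two of the ingredients are borrowed.
Intersecting $F$ with an annulus of slope $\delta$ is a standard device, used with compact annuli in \cite{Wu,IO,Ichihara}.
The area count is modeled on Thurston's count of the complementary regions of a geodesic lamination; see \cite[Chapter 8]{Thurston} and \cite[Chapter 4]{CB}.

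We record two applications.

\subsection{}
The factor $n$, which for Seifert surfaces already occurs in Gabai's bound, sharpens the estimate $|q|\le 2g(F)$ of \cite[Theorem 3(i)]{Ichihara}.

\begin{Theorem}[Denominators of boundary slopes]\label{Thm2}
Suppose that the exterior of a hyperbolic knot in an integral homology sphere contains a very full essential lamination whose degeneracy slope is meridional and has multiplicity $n$.
If an orientable essential surface $F$ of positive genus has boundary slope $p/q$ with $p\ne0$, then $|q|\le 2g(F)/n$.
\end{Theorem}

\subsection{}
The proof of Theorem~\ref{Thm1} also applies to surfaces that are not embedded.

\begin{Theorem}[Singular surfaces]\label{Thm3}
Let $M$, $\lambda$, $\delta$ and $n$ be as in Theorem~\ref{Thm1}, and let $F$ be a compact connected surface with non-empty boundary.
Let $f\colon (F,\partial F)\to(M,\partial M)$ wrap each boundary curve one or more times around a curve of slope $\beta$, and let $m$ be the sum of these unsigned degrees.
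Suppose that no essential arc of $F$ is sent to a path homotopic into $\partial M$ relative to its endpoints.
Then $mn\,\Delta(\beta,\delta)\le-2\chi(F)$.
\end{Theorem}

\section{Distance from a degeneracy slope to a boundary slope}

We first set up notation in the universal cover $\tM$ of $M$.
Fix a Riemannian metric on $M$, lift it to $\tM$, and let $\tl$ be the preimage of $\lambda$.
A \emph{chart} is an open set $\R^2\times\R\subset\tM$ that meets $\tl$ in $\R^2\times C$ for a closed set $C\subset\R$.
Its \emph{plaques} are the slices $\R^2\times\{t\}$ with $t\in C$, each of which lies in a leaf.
Its \emph{gaps} are the components of $\R^2\times(\R-C)$.

We use just one fact about essential laminations.

\begin{Lemma}[Gabai--Oertel \cite{GO}]\label{LemGO}
If $\lambda$ is essential, then each point of $\tl$ lies in arbitrarily small charts whose plaques belong to pairwise distinct leaves of $\tl$.
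\end{Lemma}

This is the local form of their basic theorem that an efficient transverse arc cannot be homotoped into a leaf relative to its endpoints.
For the formulation with charts, see also \cite[proof of Lemma 2.4]{CD}.

By the lemma, each leaf of $\tl$ is properly embedded, and so separates $\tM$.
Two gaps of such a chart lie on opposite sides of the leaf through any plaque between them.
Hence \emph{a component $Y$ of $\tM-\tl$ meets such a chart in at most one gap}.
In particular, the closed complementary region determined by $Y$ is simply its closure $\overline Y$ in $\tM$.

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Put $T=\partial M$ and $N=n\,\Delta(\beta,\delta)\,|\partial F|$.
We must show that $N\le-2\chi(F)$.
Since $T$ is incompressible, $F$ is not a disk, and so $\chi(F)\le0$.
We may therefore assume that $\beta\neq\delta$.

The closed complementary region containing $T$ is an orientable bundle of one-holed ideal polygons.
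It thus has the form
\[
(T\times[0,1])-(c\times\{1\}),
\]
where $T=T\times\{0\}$ and $c$ is a non-empty union of parallel essential curves on $T$.
The annuli defining the degeneracy locus end on $(T-c)\times\{1\}$, so $c$ consists of $n$ curves of slope $\delta$.
Set
\[
W=c\times[0,1)\subset M-\lambda .
\]
Give $T$ a flat structure in which $c$ is straight, and isotope $F$ so that $\partial F$ is straight as well.
Then $\partial F\cap c$ has exactly $N$ points.
After a small perturbation of the product structure, $W$ is transverse to $F$.

Call the components of the preimage of $W$ in $\tM$ \emph{walls}.

\begin{Claim}\label{Walls}
Walls are closed in $\tM$.
There is $\varepsilon>0$ such that distinct walls in the same component of $\tM-\tl$ are at distance at least $\varepsilon$.
\end{Claim}

\begin{proof}
The components that contain walls are translates of a single one, $Y$.
As $T$ is incompressible,
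$\overline Y=(\R^2\times[0,1])-(\tilde c\times\{1\})$,
where $\tilde c$ is a discrete family of parallel lines.
The walls in $Y$ are the components of $\tilde c\times[0,1)$.
They and their union are closed in $\overline Y$, hence in $\tM$.

Let $A$ be the union of the strips $\ell\times[0,1]$, where $\ell$ runs over the lines midway between consecutive lines of $\tilde c$.
Since $A$ is compact modulo $\pi_1(T)$, it has distance $\eta>0$ from the union of the walls in $Y$.
Each point of $\tM$ has a neighborhood $U$ of diameter less than $\eta$ with $U\cap Y$ connected or empty: take a chart from Lemma~\ref{LemGO}, or a ball missing $\tl$.
As $M$ is compact, there is $\varepsilon>0$ such that any two points at distance less than $\varepsilon$ lie in one such $U$.
If they lay on distinct walls in $Y$, then $U\cap Y$ would also meet $A$, contrary to the choice of $\eta$.
\end{proof}

\begin{Claim}\label{Rays}
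Each of the $N$ points of $\partial F\cap c$ is the endpoint of a component of $F\cap W$ homeomorphic to $[0,\infty)$.
\end{Claim}

\begin{proof}
Otherwise some component is a compact arc.
An outermost such arc $\alpha$ cuts off a disk $D\subset W$ with $\partial D=\alpha\cup\gamma$ and $\gamma\subset c$, and $D\cap F$ consists of $\alpha$ and finitely many circles.
Since $F$ is incompressible, the usual innermost disk surgery on $D$ removes the circles without changing $\partial D$.
By $\partial$-incompressibility, $\alpha$ is then parallel in $F$ to an arc $\gamma'\subset\partial F$.
So $\gamma$ and $\gamma'$ are homotopic relative to their endpoints in $M$, and hence in $T$.
This is impossible for straight segments with different directions.
\end{proof}

The rest of the proof takes place in the universal cover $\tF$ of $F$, with the path metric induced from $M$.
Call the components of $\partial\tF$ \emph{boundary lines}, and call the lifts of the components in Claim~\ref{Rays} \emph{rays}.
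The rays are pairwise disjoint.
Lift the inclusion of $F$ to a map $\tF\to\tM$; this map does not increase distances.
Each ray is a component of the preimage of a wall.
Rays starting on the same boundary line go to distinct walls in one component of $\tM-\tl$, because a straight line of slope $\beta$ crosses each line of $\tilde c$ only once.
Claim~\ref{Walls} therefore gives:
\begin{quote}
\emph{Rays are properly embedded in $\tF$, and two rays starting on the same boundary line are at distance at least $\varepsilon$.}
\end{quote}

The \emph{comb} of a boundary line $v$ is the union of $v$ and the rays starting on it.
Combs are closed, connected and pairwise disjoint.
The \emph{sectors} of $v$ are the components of the complement of its comb.
Since each ray separates $\tF$, the frontier of a sector consists of two consecutive rays and the segment of $v$ between them, which we call its \emph{base}.
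The bases are the lifts of the $N$ arcs into which $c$ cuts $\partial F$.
So $\pi_1(F)$ acts freely on the set of all sectors, with $N$ orbits.

Let $u\ne v$ be boundary lines, let $S$ be the sector of $v$ containing $u$, and let $S'$ be the sector of $u$ containing $v$.
The set $\tF-S$ is connected, contains $v$, and misses the comb of $u$.
It therefore lies in $S'$; that is,
\begin{equation}\label{Cover}
S\cup S'=\tF .
\end{equation}

\begin{Claim}\label{Lines}
Every sector contains infinitely many boundary lines.
\end{Claim}

\begin{proof}
By \eqref{Cover}, a sector containing $u$ contains all but one of the sectors of $u$.
So it suffices to find one boundary line in each sector.

Suppose that a sector $S$ contains none.
Then $S$ meets no comb, so it is a component of the complement of the union of all combs.
Its translates are thus pairwise disjoint.
Hence $S$ embeds in $F$ and has finite area.

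On the other hand, $\overline S$ is a simply connected surface whose boundary is a single copy of $\R$, so it is a closed half-plane.
Its two rays can therefore be joined by an arc in $\overline S$ that avoids any given compact set.
Such an arc has a point equidistant from the two rays, and thus at distance at least $\varepsilon/2$ from both.
If the point is far from the base, the open $\varepsilon/2$-ball about it lies in $S$.
So $S$ contains infinitely many disjoint $\varepsilon/2$-balls.
Their areas have a positive lower bound because $F$ is compact, and this is a contradiction.
\end{proof}

In particular, $F$ is neither an annulus nor a M\"obius band.
So $\chi(F)<0$, and the interior of $F$ has a complete hyperbolic metric of area $-2\pi\chi(F)$.
We use this metric from now on.
It identifies the interior of $\tF$ with $\mathbb H^2$, and the boundary lines with the parabolic fixed points, which are dense in the circle at infinity.
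A path through the interior of $\tF$ that ends on a boundary line converges to the corresponding point.

\begin{Claim}\label{Triangles}
One can assign to each sector $S$ an ideal triangle $P(S)\subset\mathbb H^2$, equivariantly under $\pi_1(F)$, so that the triangles of distinct sectors have disjoint interiors.
\end{Claim}

\begin{proof}
Let $S$ be a sector of $v$.
In the upper half-plane model with $v=\infty$, let $I(S)\subset\R$ be the closed convex hull of the boundary lines contained in $S$.
Suppose that $a$ and $b$ are boundary lines in $S$, and that $e$ is one in another sector of $v$.
We can join $a$ to $b$ through $S$, and $e$ to $v$ through the other sector.
These paths are disjoint, so $e$ does not lie between $a$ and $b$.
By density, the intervals of distinct sectors of $v$ have disjoint interiors.
They are bounded, since the parabolic translations in $\pi_1(F)$ fixing $v$ permute them freely.
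None is a point, by Claim~\ref{Lines}.

Let $P(S)$ be the ideal triangle whose vertices are $v$ and the endpoints of $I(S)$.
This assignment is equivariant, and the triangles of distinct sectors of $v$ have disjoint interiors.

Now let $u\ne v$, and take $S$ and $S'$ as in \eqref{Cover}.
The closed arcs $I(S)$ and $I(S')$ together contain every parabolic fixed point, so they cover the circle at infinity.
Their complementary open arcs $J$ and $J'$ are thus disjoint.
The triangles of the sectors of $v$ have all their vertices in $\overline J$, and those of the sectors of $u$ have all their vertices in $\overline{J'}$.
The two families therefore lie in half-planes with disjoint interiors.
\end{proof}

Choose one sector from each of the $N$ orbits.
By Claim~\ref{Triangles}, the interiors of their triangles embed disjointly in $F$.
Each has area $\pi$, so
\[
N\pi\le-2\pi\chi(F),
\]
as required.
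Finally, if $F$ is orientable and $g(F)\ge1$, then
\[
\frac{-2\chi(F)}{|\partial F|}=2+\frac{4g(F)-4}{|\partial F|}\le 4g(F)-2. \qedhere
\]
\end{proof}

\section{Applications}

It remains to deduce Theorems~\ref{Thm2} and~\ref{Thm3}.

\subsection{Denominators of boundary slopes}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
A curve of slope $p/q$ with $p\neq0$ is non-zero in the first homology of the knot exterior, so it does not bound an orientable surface there.
Hence $|\partial F|\ge2$.
As $\Delta(p/q,1/0)=|q|$, Theorem~\ref{Thm1} gives
\[
n|q|\le 2+\frac{4g(F)-4}{|\partial F|}\le 2g(F). \qedhere
\]
\end{proof}

\subsection{Singular surfaces}

\begin{proof}[Proof of Theorem~\ref{Thm3}]
As before, $F$ is not a disk and we may assume that $\beta\ne\delta$.
Homotope $f$ to a smooth map with $f^{-1}(T)=\partial F$ that runs along straight curves at constant speed on $\partial F$, and take $W$ transverse to $f$.
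The $1$-manifold $f^{-1}(W)$ has $N=mn\,\Delta(\beta,\delta)$ endpoints.

A compact arc component would be sent to a path in $W$, which is homotopic into $c$ relative to its endpoints.
By hypothesis the arc would be parallel into $\partial F$.
A non-constant straight path of slope $\beta$ would then be homotopic in $T$, relative to its endpoints, to a path in $c$, which is impossible.
So Claim~\ref{Rays} holds for $f^{-1}(W)$.

Give $F$ a Riemannian metric for which $f$ does not increase distances.
The part of the proof of Theorem~\ref{Thm1} that follows Claim~\ref{Rays} now applies without change, with a lift of $f$ as the map $\tF\to\tM$.
It yields $N\le-2\chi(F)$.
\end{proof}

\end{document}
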